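\documentclass[a4paper, 12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[top=2.5cm, bottom=2.5cm, left=2.5cm, right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Knots with L-space cyclic branched covers]{Periods and Alexander roots of knots with L-space cyclic branched covers}
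\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit infinitely many hyperbolic knots with no periods whose cyclic branched covers are all L-spaces, answering a question of Issa-Turner. In large degree these covers are not double branched covers of any link. In the other direction, we show that an L-space branched cover of even degree forces an inequality among the orders of the homology groups of three branched covers. We deduce that if all cyclic branched covers of a knot are L-spaces, then its Alexander polynomial is trivial or has a positive real root, and no other root is closer to the unit circle.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$ and let $\Sigma_n(K)$ be its $n$-fold cyclic branched cover. We study the set
$$\mathcal{L}_{br}(K)=\{n\geq 1 : \Sigma_n(K) \mbox{ is an L-space}\}.$$
Here an L-space is a rational homology sphere $Y$ with $\dim \widehat{HF}(Y)=|H_1(Y)|$, and Floer homology has $\Z/2$ coefficients. Boileau-Boyer-Gordon showed that $\mathcal{L}_{br}(K)$ is finite when $K$ is quasipositive and not slice, and asked whether it is always an interval \cite{BBG}. The L-space conjecture \cite{BGW} relates this set to left-orderability. On that side, Dunfield-Rasmussen proved that $\pi_1(\Sigma_n(K))$ is left-orderable for large $n$ if $K$ is small and has non-constant signature function \cite{DR}.

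Very few knots are known to have $\mathcal{L}_{br}(K)=\{1,2,\ldots\}$. Peters and Teragaito found two-bridge examples \cite{Pe, Te}, and Issa-Turner added the pretzel knots $P(3,-3,-2k-1)$ \cite{IT}. These knots have period $2$ with unknotted quotient, so their branched covers are double branched covers of links, and the proofs depend on this. Recall that $K$ has \emph{period $p\geq 2$} if it is preserved by a rotation of order $p$ whose axis misses $K$. Issa and Turner asked whether the symmetry is necessary.

\begin{question}[\cite{IT}]\label{ITQ}
Must a knot with $\mathcal{L}_{br}(K)=\{1,2,\ldots\}$ have period $2$?
\end{question}

Connected sums of known examples need not be periodic, so the question is really one about prime knots. For $1\leq j\leq g$, let $K_{g,j}$ be the boundary of the plumbing of Hopf bands along the tree $T_{g,j}$ of Figure \ref{tree}, with a negative band at each $a_i$ and a positive band at each $b_i$. For example, $K_{1,1}$ is the figure-eight knot, and $K_{4,2}$ is the plumbing with alternating signs on the $E_8$ diagram.

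\begin{figure}[h]
\begin{tikzpicture}[scale=1.2]
\draw (0,0)--(2.4,0) (3.6,0)--(6.4,0) (7.6,0)--(9,0) (5,0)--(5,0.9);
\node at (3,0) {$\cdots$};
\node at (7,0) {$\cdots$};
\foreach \x/\name in {0/a_1, 2/a_2, 5/a_j, 9/a_g}
 {\filldraw (\x,0) circle (2.2pt); \node[below=3pt] at (\x,0) {$\name$};}
\foreach \x/\name in {1/b_1, 4/b_{j-1}, 6/b_j, 8/b_{g-1}}
 {\filldraw[fill=white] (\x,0) circle (2.2pt); \node[below=3pt] at (\x,0) {$\name$};}
\filldraw[fill=white] (5,0.9) circle (2.2pt);
\node[right=3pt] at (5,0.9) {$b_0$};
\end{tikzpicture}
\caption{The tree $T_{g,j}$: a path $a_1,b_1,a_2,\ldots,b_{g-1},a_g$ and a leaf $b_0$ at $a_j$.}
\label{tree}
\end{figure}

\begin{theorem}\label{covers}
The branched cover $\Sigma_n(K_{g,j})$ is an L-space for all $n\geq 1$ and $1\leq j\leq g$.
\end{theorem}

We prove this by identifying the covers with surgeries on chainmail links, which Agol showed to be L-spaces \cite{Ag}. The next theorem answers Question \ref{ITQ} in the negative. It also shows that no argument through double branched covers could reach these examples.

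\begin{theorem}\label{periods}
For $g\geq 4$ the knot $K_{g,2}$ is hyperbolic and has no periods. For $n$ sufficiently large, $\Sigma_n(K_{g,2})$ is not the double branched cover of any link in $S^3$.
\end{theorem}

Issa and Turner also listed four features common to the known examples, and asked which of them hold in general:
\begin{enumerate}
\item\label{real} every root of the Alexander polynomial $\Delta_K$ is real and positive;
\item\label{sig} the Tristram-Levine signatures vanish;
\item\label{dinv} a distinguished $d$-invariant of each $\Sigma_n(K)$ vanishes;
\item\label{bo} the knot group is biorderable.
\end{enumerate}
The knots $K_{g,j}$ have all four; see Remark \ref{fourprops}. Our remaining results concern property \eqref{real} for arbitrary knots. Put
$$h_n(K)=\prod_{\zeta^n=1}|\Delta_K(\zeta)|.$$
This is the order of $H_1(\Sigma_n(K))$, or zero if that group is infinite.

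\begin{theorem}\label{inequality}
If $\Sigma_{2m}(K)$ is an L-space, then $h_m(K)^2\,h_{4m}(K)\leq h_{2m}(K)^3$.
\end{theorem}

Consider for instance the knot $6_3$, with $\Delta_K=t^4-3t^3+5t^2-3t+1$. It is amphichiral and its Alexander polynomial has no root on the unit circle, so none of the obstructions above applies to it. However, $h_3=49$, $h_6=49\cdot 13$ and $h_{12}=49\cdot 13\cdot 27^2$. Since $27>13$, the manifold $\Sigma_6(6_3)$ is not an L-space. The cause is that the roots of $\Delta_K$ are not real, as the following theorem explains.

\begin{theorem}\label{root}
Let $K$ be a knot with $\Delta_K\neq 1$, and let
$$r=\min\{|\alpha| : \Delta_K(\alpha)=0,\ |\alpha|\geq 1\}.$$
If $r$ is not itself a root of $\Delta_K$, then the even integers outside $\mathcal{L}_{br}(K)$ have positive lower density.
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $\mathcal{L}_{br}(K)=\{1,2,\ldots\}$ and $\Delta_K\neq 1$. Then $\Delta_K$ has a real root $r>1$, and no root in the annulus $r^{-1}<|t|<r$. If $\Delta_K$ has degree at most four, then all of its roots are real.
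\end{corollary}

Thus property \eqref{real} holds for an innermost pair of roots, which is already enough for the deduction of \eqref{sig} and \eqref{dinv} in \cite{IT}. A positive real root is also the necessary condition for \eqref{bo} found by Clay-Rolfsen for fibered knots \cite{CR}.

The proof of Theorem \ref{inequality} uses the real Heegaard Floer homology of Guth-Manolescu \cite{GM} and a localization theorem of Hendricks \cite{He}. The main step computes an Euler characteristic as the value of an Alexander polynomial at $i$. For the double branched cover of a knot in $S^3$, which is the case $m=1$, this value was found by Srivastava \cite{Sr}. We need it for the branch set in $\Sigma_m(K)$, and give a direct proof.

We do not settle \eqref{real} for the remaining roots, nor \eqref{bo}, nor the interval question of \cite{BBG}. Our examples also leave the following question open.

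\begin{question}
Is there a hyperbolic knot $K$ with trivial symmetry group and $\mathcal{L}_{br}(K)=\{1,2,\ldots\}$?
\end{question}

\subsection{Organization}
Section \ref{Chainmail} gives background on chainmail links. We prove Theorem \ref{covers} in Section \ref{Covers} and Theorem \ref{periods} in Section \ref{Periods}. Section \ref{Real} gives background on real Heegaard Floer homology, which we apply in Section \ref{Euler} to prove Theorem \ref{inequality}. Theorem \ref{root} and Corollary \ref{cor} are proved in Section \ref{Roots}.

\section{Chainmail links}\label{Chainmail}

In this section we describe the surgery diagrams that we need. They are due to Polyak, and we follow \cite[Section 2]{Ag}.

Let $G$ be a connected loopless graph in the plane $z=0$ of $\mathbb{R}^3\subset S^3$, with an integer $\nu(v)$ at each vertex. Choose disjoint disks $D_v$ in the plane centered at the vertices, and let $L_v=\partial D_v$. For an edge $e$ joining $u$ and $v$, choose an arc $\gamma_e$ in the upper half-space which lies over $e$ and runs from $D_u$ to $D_v$. Let $C_e$ be the union of $\gamma_e$ and its reflection in the plane.

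\begin{definition}
The manifold $M(G,\nu)$ is obtained from $S^3$ by $\nu(v)$-surgery on each $L_v$ and $(-1)$-surgery on each $C_e$.
\end{definition}

Blowing down the circles $C_e$ gives the chainmail link of $G$ with all edge weights equal to $-1$.

\begin{theorem}[{\cite[Theorem 3.2]{Ag}}]\label{agol}
If $\nu\geq 0$ and $\nu$ is not identically zero, then $M(G,\nu)$ is an L-space.
\end{theorem}

\section{Branched cyclic covers of $K_{g,j}$}\label{Covers}

In this section we express $\Sigma_n(K_{g,j})$ in the form $M(G,\nu)$. Let $F$ be the plumbing of annuli along $T_{g,j}$, and write $a_i$ and $b_i$ for their cores. With $D_c$ denoting the right-handed Dehn twist about $c$, set
$$\phi=(D_{b_0}\cdots D_{b_{g-1}})(D_{a_1}\cdots D_{a_g})^{-1}.$$
Then $K_{g,j}$ is the binding of the open book $(F,\phi)$ of $S^3$, and $\Sigma_n(K_{g,j})$ is the manifold with open book $(F,\phi^n)$.

Use cylindrical coordinates $(\rho,\theta,z)$. For $n\geq 2$, let $G_n$ be the plane graph formed by the circles $\rho=1,\ldots,g$ and the radial segments $1\leq\rho\leq g$ at the angles $\theta=2\pi k/n$. It has $gn$ vertices, and we call its edges \emph{circular} or \emph{radial}. Let $\nu=1$ at the vertices on the circle $\rho=j$, and $\nu=0$ elsewhere. The next proposition is an open book analogue of \cite[Corollary 3.3]{Ag}, which treats Heegaard splittings.

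\begin{proposition}\label{identify}
$\Sigma_n(K_{g,j})\cong M(G_n,\nu)$ for all $n\geq 2$.
\end{proposition}

\begin{proof}
For each vertex with $\nu(v)=1$, blow up a $(-1)$-framed meridian of $L_v$. We take it to be the double of a short radial arc $\gamma_v$ in the upper half-space passing over $L_v$. Now every $L_v$ has framing $0$.

This is the framing given by the plane. Hence the result of surgery on all the $L_v$ is the double $DN$, where $N$ is the upper half of $S^3$ with a $2$-handle attached along each $L_v$. Embed these handles below the plane as thickened hemispheres. Then $N$ is the complement in $S^3$ of one ball $B_v$ under each disk $D_v$ and one large ball $B_0$, the rest of the lower half. After an isotopy, $B_v$ is a small ball centered at $v$, and $B_0$ is a round ball centered on the $z$-axis below the plane. Sliding the ends of the arcs over these balls, we may assume that $\gamma_e=e\cap N$, and that $\gamma_v$ runs straight from $B_v$ to $B_0$ at constant $\theta$. So $M(G_n,\nu)$ is obtained from $DN$ by surgery on the doubles of these arcs. Each coefficient is $-1$ relative to the framing invariant under the reflection of $DN$.

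Let $N'$ be obtained from $N$ by drilling out the arcs of the circular edges. Its double $DN'$ is the result of $0$-surgery on the doubles of those arcs. The dual knots are the meridians of the arcs, lying on $\partial N'$. If $(\mu,\lambda)$ are the meridian and longitude of a doubled arc, then its dual has meridian $\lambda$, and longitude $-\mu$ in the framing given by $\partial N'$. The slope $\lambda-\mu$ is therefore $+1$ on the dual knot. Thus $M(G_n,\nu)$ is obtained from $DN'$ by $(+1)$-surgery on the meridians of the circular edges and $(-1)$-surgery on the remaining doubled arcs.

Now $N'$ is the complement of $B_0$ and of tubular neighborhoods of the circles $\rho=1,\ldots,g$, so we may take it to be invariant under all rotations about the $z$-axis. A half-plane of constant $\theta$ meets $N'$ in a disk $P$ with $g$ holes, whose outer boundary consists of an arc of the axis and an arc of $\partial B_0$. Let $F'$ be the double of $P$ along $P\cap\partial N'$. The rotations show that $DN'$ has an open book with page $F'$ and trivial monodromy.

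Let $a_i\subset F'$ be the boundary of the $i$th hole. For $1\leq i<g$, let $b_i$ be the double of the radial arc from the $i$th hole to the next. Let $b_0$ be the double of the arc from the $j$th hole to $\partial B_0$. Two of these curves meet once if they are adjacent in $T_{g,j}$, and are otherwise disjoint. Cutting $P$ along the $g$ arcs leaves a disk, and the two copies of this disk form a collar of $\partial F'$. Hence $F'$ is the plumbing $F$.

The surgery curves are the $b_i$ on the pages $\theta=2\pi k/n$, with coefficient $-1$, and the $a_i$ on the pages $\theta=(2k+1)\pi/n$, with coefficient $+1$. In both cases the framing used above is the page framing. The surgeries therefore change the monodromy to a conjugate of $\phi^n$.
\end{proof}

Since $\Sigma_1(K_{g,j})=S^3$, Proposition \ref{identify} and Theorem \ref{agol} give the following.

\begingroup
\def\thetheorem{\ref{covers}}
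\begin{theorem}
The branched cover $\Sigma_n(K_{g,j})$ is an L-space for all $n\geq 1$ and $1\leq j\leq g$.
\end{theorem}
\addtocounter{theorem}{-1}
\endgroup

\section{Periods of the knots $K_{g,2}$}\label{Periods}

In this section we rule out periods by means of the Alexander polynomial. Write $[\ell]=1+t+\cdots+t^{\ell-1}$, and let $\doteq$ denote equality up to a factor $\pm t^k$.

\begin{theorem}[\cite{Mu}]\label{murasugi}
Suppose that $K$ has prime period $p$, with quotient knot $Q$, and let $\zeta=e^{2\pi i/p}$. Then there are a polynomial $A\in\Z[t,s]$ and an integer $\ell\geq 1$ prime to $p$ such that
$$\Delta_K\doteq\Delta_Q\prod_{k=1}^{p-1}A(t,\zeta^k)\qquad\mbox{and}\qquad \Delta_K\doteq\Delta_Q^p\,[\ell]^{p-1}\pmod p.$$
\end{theorem}

Plumbings with alternating signs were studied by Hironaka-Liechti, who showed that their Alexander roots are real \cite{HL}. For our trees the roots are also simple.

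\begin{lemma}\label{simple}
The Alexander polynomial of $K_{g,j}$ is monic and has $2g$ distinct roots, all real and positive.
\end{lemma}

\begin{proof}
Let $B$ be the $g\times g$ matrix of intersection numbers between the $a_i$ and the $b_i$. These curves form a basis of $H_1(F)$, so $\det B=\pm1$. The action of $\phi$ on $H_1(F)$ is conjugate to
$$\begin{pmatrix}I&B\\0&I\end{pmatrix}\begin{pmatrix}I&0\\B^T&I\end{pmatrix},$$
whose characteristic polynomial is $\det((t-1)^2I-tBB^T)$. The matrix $BB^T$ is positive definite and tridiagonal, with non-zero entries next to the diagonal. So it has $g$ distinct positive eigenvalues $y$. Each contributes the two solutions of $t+t^{-1}=2+y$.
\end{proof}

\begin{lemma}\label{noperiod}
For $g\geq 4$ the knot $K=K_{g,2}$ has no periods.
\end{lemma}

\begin{proof}
It is enough to rule out a prime period $p$. Suppose first that $p$ is odd. A non-zero root of $A(t,\zeta^k)$ is real by Lemma \ref{simple}. It is then also a root of $A(t,\zeta^{p-k})$, and so a multiple root of $\Delta_K$. There are no such roots, so $\Delta_K\doteq\Delta_Q$. Since $\Delta_K$ is monic of positive degree, the two sides of the congruence in Theorem \ref{murasugi} have different degrees, a contradiction.

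Now suppose that $p=2$. Then $\ell$ is odd and
$$(1+t)\Delta_K\doteq\Delta_Q(t^2)(1+t^\ell)\pmod 2.$$
So, modulo $2$, the even and odd parts of $(1+t)\Delta_K$ agree up to a power of $t$. Let $V$ be the Seifert matrix of the plumbing. Modulo $2$, the matrix $V-tV^T$ has diagonal entries $1+t$, and one pair of off-diagonal entries $1$ and $t$ for each edge of the tree. For a path with $k$ vertices its determinant is $[k+1]$. Expanding at the leaf $b_0$ gives
$$\Delta_K\equiv(1+t)[2g]+t\,[3]\,[2g-3]\pmod 2,$$
and hence
$$(1+t)\Delta_K\equiv(1+t^2+t^{2g-2})+t^3(1+t^{2g-4}+t^{2g-2})\pmod 2.$$
The two polynomials in parentheses differ when $g\geq 4$.
\end{proof}

\begingroup
\def\thetheorem{\ref{periods}}
\begin{theorem}
For $g\geq 4$ the knot $K_{g,2}$ is hyperbolic and has no periods. For $n$ sufficiently large, $\Sigma_n(K_{g,2})$ is not the double branched cover of any link in $S^3$.
\end{theorem}
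\addtocounter{theorem}{-1}
\endgroup

\begin{proof}
Let $K=K_{g,2}$. The curves $a_i$ and $b_i$ fill $F$, so $\phi$ is pseudo-Anosov by Penner's construction \cite{Pen}, and $K$ is hyperbolic. It has no periods by Lemma \ref{noperiod}.

For large $n$ the manifold $\Sigma_n(K)$ is hyperbolic, the branch set $\widetilde K$ is its unique shortest closed geodesic, and the deck transformation $t$ is a rotation about $\widetilde K$; see \cite{Ko}. Also $h_n(K)\to\infty$ by Lemma \ref{simple}.

Suppose that $\iota$ is the covering involution of a double branched cover $\Sigma_n(K)\to S^3$. It acts as $-1$ on first homology, and by the orbifold theorem \cite{BLP} we may assume that it is an isometry. Then $\iota$ preserves $\widetilde K$. If it reverses the orientation of $\widetilde K$, then $\iota t\iota=t^{-1}$, so $t^2$ acts trivially on $H_1(\Sigma_n(K))$. Writing $\Lambda$ for the Alexander module, this group is $\Lambda/(t^n-1)\Lambda$. It would therefore be a quotient of $\Lambda/(t^2-1)\Lambda$, which is impossible once $h_n(K)>h_2(K)$.

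So $\iota$ preserves the orientation of $\widetilde K$ and commutes with $t$. It descends to a map $\overline\iota$ of $S^3$, of order at most two, preserving the orientations of $S^3$ and $K$. If $\overline\iota$ is the identity, then $\iota=t^{n/2}$ and $\Sigma_{n/2}(K)=S^3$, which is false for large $n$. Otherwise $\overline\iota$ is an involution with fixed points, and so is a rotation about an unknot. This axis is not $K$. It is disjoint from $K$, since an orientation-preserving involution of a circle with a fixed point is the identity. Thus $K$ has period $2$, a contradiction.
\end{proof}

\begin{remark}\label{fourprops}
The knot $K_{g,j}$ is fibered with positive real Alexander roots, so its group is biorderable by \cite{PR}. Properties \eqref{sig} and \eqref{dinv} follow from \eqref{real} as in \cite{IT}.
\end{remark}

\section{Real Heegaard Floer homology}\label{Real}

In this section we recall what we need from \cite{GM} and \cite{He}.

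Let $J$ be a knot in a rational homology sphere $Z$. Let $F$ now denote a Seifert surface for $J$, of genus $g$, whose complement is a handlebody $U$. Any Seifert surface acquires this property after adding tubes. Let $Y=U\cup\tau U$ be the double cover of $Z$ branched over $J$ determined by $F$, with covering involution $\tau$. The Heegaard surface $S=\partial U$ is the union $F\cup\tau F$. The involution reverses the orientation of $S$ and fixes the curve $C=\partial F$.

Choose attaching curves $c_1,\ldots,c_{2g}\subset S$ for $U$, transverse to $C$ and to the curves $\tau c_k$, and choose a basepoint $w\in C$ away from them. Let
$$\mathbb{T}=c_1\times\cdots\times c_{2g},\qquad R_d=\{\mathbf{x}\in\Sym^d(S-w) : \tau\mathbf{x}=\mathbf{x}\}.$$
The set $R_d$ is a properly embedded totally real submanifold of dimension $d$.

\begin{definition}
The \emph{real Heegaard Floer homology} $\widehat{HFR}(Y,\tau)$ is the Lagrangian Floer homology of $\mathbb{T}$ and $R_{2g}$ in $\Sym^{2g}(S-w)$.
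\end{definition}

The generators are the $\tau$-invariant points of $\mathbb{T}\cap\tau\mathbb{T}$. They lie in spin$^c$ structures $\mathfrak{s}$ with $\tau^*\mathfrak{s}=\overline{\mathfrak{s}}$. Hendricks's localization spectral sequence, which rests on work of Large \cite{La}, splits over these spin$^c$ structures and gives the following bound.

\begin{theorem}[\cite{He}]\label{localization}
$\displaystyle\dim\widehat{HFR}(Y,\tau)\leq\sum_{\tau^*\mathfrak{s}=\overline{\mathfrak{s}}}\dim\widehat{HF}(Y,\mathfrak{s})$.
\end{theorem}

\section{An inequality for covers of even degree}\label{Euler}

The goal of this section is to prove Theorem \ref{inequality}. We keep the notation of Section \ref{Real}, and first compute the intersection number of $\mathbb{T}$ with $R_{2g}$.

Identify $C-w$ with $\mathbb{R}$. A point of $R_d$ with distinct entries consists of some pairs $\{z,\tau z\}$, with $z$ in the interior of $F$, and some real points $x_1<\cdots<x_k$. Orient $R_d$ there by $dx_1\wedge\cdots\wedge dx_k$ together with one copy of a fixed orientation of $F$ for each pair.

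\begin{lemma}\label{orient}
For one of the two orientations of $F$, this rule extends to an orientation of $R_d$ for every $d$.
\end{lemma}

\begin{proof}
The only degeneration of codimension one is a single real double point. Near it, the two colliding entries are the roots of $(u-a)^2-\delta$, where $u$ is a local coordinate in which $\tau$ is complex conjugation. The real numbers $a$ and $\delta$ are coordinates on that factor of $R_d$. For $\delta>0$ the roots are consecutive real points $x_l<x_{l+1}$, and $dx_l\wedge dx_{l+1}$ is a positive multiple of $da\wedge d\delta$. This $2$-form commutes with the other factors. For $\delta<0$ the roots form a pair, and we orient $F$ so as to obtain $da\wedge d\delta$ again. The choice does not depend on the point of $C-w$.
\end{proof}

Write $H=H_1(F)$, so that $H_1(S)=H\oplus\tau H$, and fix a basis of $H$. Write $[c_k]=p_k+\tau q_k$, and let $P$ and $Q$ be the $2g\times 2g$ integer matrices with columns $p_k$ and $q_k$.

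\begin{proposition}\label{lower}
$\dim\widehat{HFR}(Y,\tau)\geq|\det(P+iQ)|$.
\end{proposition}

\begin{proof}
Both Lagrangians are oriented, so a strip of index one joins intersection points of opposite sign. Hence $\dim\widehat{HFR}(Y,\tau)\geq|\mathbb{T}\cdot R_{2g}|$. We compute this number using the co-orientation of $R_d$ obtained by multiplying its orientation by $i$.

For oriented curves $c$ and $c'$ in $S-w$, let $I(c,c')$ be the intersection number of $c\times c'\to\Sym^2(S-w)$ with $R_2$. By the K\"unneth formula, $I$ is a skew-symmetric bilinear form on $H_1(S-w)=H_1(S)$. We claim that
\begin{equation}\label{pfaffian}
\mathbb{T}\cdot R_{2g}=\Pf\big(I(c_k,c_l)\big).
\end{equation}
A point of $\mathbb{T}\cap R_{2g}$ is given by a set of disjoint pairs of indices $\{k,l\}$, a point of $c_k\cap\tau c_l$ for each pair, and a point of $c_k\cap C$ for each remaining index. Its sign is the product of the local signs of these points and the sign of a permutation. This permutation lists the pairs first, and then the remaining indices in the order of their points along $\mathbb{R}$. The same description for two curves reads
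$$I(c_k,c_l)=E_{kl}+\sum_{x\in c_k\cap C}\ \sum_{x'\in c_l\cap C}\epsilon(x)\epsilon(x')\sgn(x'-x),$$
where $E_{kl}$ is the contribution of $c_k\cap\tau c_l$ and $\epsilon$ is the local sign of a real point.

Now expand the Pfaffian of this sum of two matrices, according to the set of indices taken from each. The terms from $E$ account for the pairs. The terms from the second matrix account for the real points, by multilinearity and the following identity \cite{dB}: for distinct real numbers $x_1,\ldots,x_{2k}$, the Pfaffian of $(\sgn(x_b-x_a))_{a,b}$ is the sign of the permutation which sorts them. This proves \eqref{pfaffian}.

It remains to evaluate $I$. Let $c$ and $c'$ be curves in the interior of $F$. Then $c\times c'$ and $\tau c\times\tau c'$ miss $R_2$, while $c\times\tau c'$ meets $R_2$ once for each point of $c\cap c'$. Thus, for a fixed sign $\eta$,
$$I(c,c')=I(\tau c,\tau c')=0,\qquad I(c,\tau c')=\eta\,(c\cdot c').$$
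Skew-symmetry then gives $I(\tau c,c')=\eta\,(c\cdot c')$. If $\Omega$ is the intersection matrix of $F$, we conclude that
$$\big(I(c_k,c_l)\big)=\eta\,(P^T\Omega Q+Q^T\Omega P).$$
The curves $c_k$ are disjoint and $\tau$ reverses the orientation of $S$, so $P^T\Omega P=Q^T\Omega Q$. Therefore
$$(P+iQ)^T\,\Omega\,(P+iQ)=i\,(P^T\Omega Q+Q^T\Omega P).$$
The left-hand side has Pfaffian $\det(P+iQ)\Pf\Omega$, and $\Pf\Omega=\pm1$. So $|\mathbb{T}\cdot R_{2g}|=|\det(P+iQ)|$.
\end{proof}

\begin{lemma}\label{upper}
If $Y$ is an L-space, then $\dim\widehat{HFR}(Y,\tau)\leq|\det(P-Q)|$.
\end{lemma}

\begin{proof}
By Theorem \ref{localization} it suffices to count the fixed points of $\mathfrak{s}\mapsto\tau^*\overline{\mathfrak{s}}$. This map is affine over the finite group $H_1(Y)$, with linear part $-\tau$. So its fixed set is empty or has the same order as $\ker(1+\tau)$, and hence as $\operatorname{coker}(1+\tau)$. The group $H_1(Y)$ is the quotient of $H\oplus\tau H$ by the classes $p_k+\tau q_k$ and their images under $\tau$. Setting $\tau=-1$ shows that the cokernel is presented by $P-Q$.
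\end{proof}

\begingroup
\def\thetheorem{\ref{inequality}}
\begin{theorem}
If $\Sigma_{2m}(K)$ is an L-space, then $h_m(K)^2\,h_{4m}(K)\leq h_{2m}(K)^3$.
\end{theorem}
\addtocounter{theorem}{-1}
\endgroup

\begin{proof}
Since $h_m(K)$ divides $h_{2m}(K)\neq 0$, the manifold $Z=\Sigma_m(K)$ is a rational homology sphere. Let $J\subset Z$ be the branch set, and obtain $F$ by adding tubes to a lifted Seifert surface for $K$. Then $Y=\Sigma_{2m}(K)$.

The infinite cyclic cover of $Z-J$ is a chain of copies of $U$ glued along copies of $F$. So its first homology is presented over $\Z[s^{\pm1}]$ by $P+sQ$. This space is also the infinite cyclic cover of $S^3-K$, with $s=t^{\pm m}$. Let $\alpha_1,\ldots,\alpha_d$ be the roots of $\Delta_K$, with multiplicity. They are closed under inversion and complex conjugation. Computing the eigenvalues of $s$ on rational homology gives
$$\det(P+sQ)\doteq c\prod_k(s-\alpha_k^m)$$
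for some constant $c\neq 0$. Proposition \ref{lower} and Lemma \ref{upper} now give $\prod|i-\alpha_k^m|\leq\prod|1+\alpha_k^m|$. Squaring and using the conjugation symmetry,
\begin{equation}\label{rootform}
\prod_k|1+\alpha_k^{2m}|\leq\prod_k|1+\alpha_k^m|^2.
\end{equation}
If $a$ is the leading coefficient of $\Delta_K$, then $h_n(K)=|a|^n\prod|1-\alpha_k^n|$. Multiplying \eqref{rootform} by $|a|^{2m}h_m(K)^2h_{2m}(K)$ completes the proof.
\end{proof}

\section{Roots of the Alexander polynomial}\label{Roots}

In this section we let $m$ tend to infinity in \eqref{rootform}. We will use the fact that the powers of an element of a compact torus are equidistributed in the closed subgroup which they generate.

\begingroup
\def\thetheorem{\ref{root}}
\begin{theorem}
Let $K$ be a knot with $\Delta_K\neq 1$, and let $r=\min\{|\alpha| : \Delta_K(\alpha)=0,\ |\alpha|\geq 1\}$. If $r$ is not itself a root of $\Delta_K$, then the even integers outside $\mathcal{L}_{br}(K)$ have positive lower density.
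\end{theorem}
\addtocounter{theorem}{-1}
\endgroup

\begin{proof}
If $\Delta_K$ vanishes at a $q$th root of unity, then $b_1(\Sigma_n(K))>0$ whenever $q$ divides $n$. So we may assume that no root of $\Delta_K$ is a root of unity. Define
$$f(z)=\log|1+z|-\tfrac12\log|1+z^2|,\qquad s_m=\sum_k f(\alpha_k^m).$$
By \eqref{rootform}, $\Sigma_{2m}(K)$ is not an L-space when $s_m<0$. Note that $f(1/z)=f(z)$, and that $f(z)=\re z+O(|z|^2)$ near zero.

Let $ru_1,\ldots,ru_e$ be the roots of modulus $r$, with multiplicity. Let $\Gamma\subset(S^1)^e$ be the closed subgroup generated by $u=(u_1,\ldots,u_e)$, with its Haar measure. Let $\chi_1,\ldots,\chi_e$ be the coordinate characters of $\Gamma$.

Suppose first that $r>1$, and put $\Phi=\sum_k\re\chi_k$. The roots of modulus $r^{\pm1}$ dominate the sum $s_m$, and
$$s_m=2r^{-m}\big(\Phi(u^m)+o(1)\big).$$
Since $r$ is not a root, no $\chi_k$ is trivial, so $\Phi$ has mean zero. As $\Phi(1)=e>0$, there is an $\varepsilon>0$ such that $\Phi<-\varepsilon$ on a non-empty open set. By equidistribution, $s_m<0$ for a set of $m$ of positive lower density.

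Now suppose that $r=1$, and put $\Phi=\sum_k f\circ\chi_k$, so that $s_m=\Phi(u^m)+o(1)$. Each $\chi_k$ has infinite order, and hence carries Haar measure to the uniform measure on $S^1$. So $\Phi$ lies in $L^2(\Gamma)$ and is continuous off a closed null set. On the unit circle $f$ has a Fourier series $\sum_{l\geq1}\kappa_l(z^l+z^{-l})$ with $\kappa_1=\frac12$. In particular $\Phi$ has mean zero.

Some $\chi_k$ is not of the form $\chi_{k'}^l$ with $|l|\geq 2$. Otherwise these relations would close up into a cycle, and some $\chi_k$ would have finite order. The Fourier coefficient of $\Phi$ at this character is a positive multiple of $\kappa_1$, so $\Phi$ is not zero almost everywhere. Thus again $\Phi<-\varepsilon$ on a non-empty open set, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{root} the number $r$ is a root, and $r>1$ because $\Delta_K(1)=\pm1$. The definition of $r$ and the symmetry of $\Delta_K$ exclude roots in the annulus. If the degree is four, the roots other than $r^{\pm1}$ form a pair $\beta^{\pm1}$ which is closed under conjugation. Since $|\beta|\neq 1$, we have $\overline\beta=\beta$.
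\end{proof}

\end{document}
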